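\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\pF}{\mathcal{F}_{*}}
\newcommand{\fF}{{}^{i}\mathcal{F}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\pS}{\mathcal{S}_{*}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Sing}{\operatorname{Sing}}
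\newcommand{\supp}{\operatorname{supp}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\epsilon}

\title{A Maximum Principle Proof of the Kobayashi--Hitchin Correspondence for Saturated Reflexive Parabolic Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of the Kobayashi--Hitchin correspondence of Jiang and Li for polystable and semistable parabolic sheaves on a compact K\"ahler manifold. It needs no resolution of singularities, uniform Sobolev inequality or heat kernel estimate, and it determines the growth of the metrics along the divisor. An example shows that a growth condition has to be added to the original statement in order to deduce polystability from the metric.
\end{abstract}

\section{Introduction}
\subsection{Background}

By the work of Narasimhan and Seshadri \cite{NS}, Donaldson \cite{Do1} and Uhlenbeck and Yau \cite{UY}, a polystable vector bundle on a compact K\"ahler manifold carries a Hermitian--Einstein (H-E) metric. Bando and Siu \cite{BS} extended this to reflexive sheaves. On the complement of a divisor, the corresponding algebraic objects are the parabolic bundles of Mehta and Seshadri \cite{MS}. Building on Simpson's work \cite{Si1,Si2}, these were studied in higher dimension by Biquard \cite{Bi}, Li and Narasimhan \cite{LN}, Li \cite{Li} and Mochizuki \cite{Mo1}, among others. In \cite{Li} the H-E equation is solved for a conical metric on the base.

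Jiang and Li \cite{JL1} solved it for the given smooth K\"ahler form, and for saturated reflexive parabolic sheaves. They resolve the sheaf and its flags by blow-ups, build a metric from smooth splittings of the flags, and compute its second Chern form. They then run the Hermitian--Yang--Mills flow for a two-parameter family of conical metrics. The limit is taken by means of the uniform Sobolev inequality of \cite{GPSS} and Gaussian bounds for the heat kernel. We know of no other proof in this generality. Their later paper \cite{JL2} allows Higgs fields, and proves a Chern number inequality and the existence of pluriharmonic metrics. It uses root stacks, resolution and rational approximation of the weights.

\subsection{Purpose}

Our aim is to prove the correspondence by a direct argument on the original manifold.

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$, and let $D=\bigcup_{i\in I}D_i$ be a simple normal crossing divisor. Let $\pF$ be a saturated reflexive parabolic sheaf of rank $r$, with filtrations $\fF_a$ (see Section~\ref{s2} for the notation). We put
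\[
Z=D\cup\Sing\F,\qquad U=X\setminus Z,\qquad F=\F_{|U},\qquad \lambda=\frac{2\pi\mu_\omega(\pF)}{\Vol(X,\omega)}.
\]
We assume $Z\ne\varnothing$, the other case being classical \cite{UY,Ja}. Let $\sigma_i$ be the canonical section of $\cO(D_i)$, with a smooth norm $|\sigma_i|\le1$. A property holds at \emph{general} points if it holds outside an analytic subset of codimension at least $2$ in $X$. For a metric $H$ with Chern curvature $F_H$ we write $\Theta_H=\ii F_H$, and $H_\Sb$ denotes the metric induced on a subsheaf $\Sb$.

\begin{Definition}\label{def}
Let $H$ be a smooth Hermitian metric on $F$.
\begin{itemize}
\item $H$ is \emph{admissible} if $\Theta_H\in L^2(H,\omega)$ and $\Lambda\Theta_H\in L^\infty(H)$.
\item $H$ is \emph{compatible} with $\pF$ if
\begin{enumerate}
\item[(C1)] $\frac1{2\pi}\tr\Theta_H$ represents $\ch_1(\pF)$;
\item[(C2)] $\ch_1(\pS)\le\frac1{2\pi}\tr\Theta_{H_\Sb}$ in the sense of currents, for all proper parabolic subsheaves $\pS$.
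\end{enumerate}
\item $H$ is \emph{adapted} to $\pF$ if the following holds near a general point of each $D_i$, for all $a\in[0,1[$. A holomorphic section $v$ of $F$ extends to a section of $\fF_a$ if and only if $|v|_H=O(|\sigma_i|^{a-\delta})$ for all $\delta>0$.
\item $H$ is \emph{strongly adapted} to $\pF$ if
\begin{enumerate}
\item[(S1)] $|v|_H=O(\prod_i|\sigma_i|^{a_i})$, locally on $X$, for all local sections $v$ of $\bigcap_i\fF_{a_i}$ and all $a_i\in[0,1]$;
\item[(S2)] $\det H$ is comparable to a smooth metric on $\det\F$ multiplied by $\prod_i|\sigma_i|^{2\wt_i(\F)}$.
\end{enumerate}
\end{itemize}
\end{Definition}

The first two notions are those of \cite[Definition 1.1]{JL1}; the forms in (C1) and (C2) are extended by zero to $X$. We take (C2) to mean that the right side dominates a closed current in the class on the left. The precise reading is immaterial: as a hypothesis we use only the resulting inequality of degrees, and as a conclusion we prove equality of classes. Adaptedness is the usual growth condition of \cite{Si2,Mo1,JL2}, imposed only at general points. It follows from strong adaptedness by Corollary~\ref{twosided}.

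We call $H$ an H-E metric if $\Lambda\Theta_H$ is a constant multiple of $\id$. Under (C1) the constant is $\lambda$. A family $H_\tau$ is approximate H-E if $\sup_U|\Lambda\Theta_{H_\tau}-\lambda\,\id|_{H_\tau}\to0$ as $\tau\to0$.

\begin{Theorem}\label{Stable}
The sheaf $\pF$ is $\mu_\omega$-polystable if and only if $F$ carries an admissible H-E metric with respect to $\omega$ which is compatible with, and adapted to, $\pF$. The metric can then be chosen strongly adapted, with equality in \textup{(C2)}.
\end{Theorem}

\begin{Theorem}\label{Semistable}
The sheaf $\pF$ is $\mu_\omega$-semistable if and only if $F$ carries an approximate H-E family of metrics compatible with $\pF$. The metrics can then be chosen admissible and strongly adapted, with equality in \textup{(C2)}.
\end{Theorem}

Theorem~\ref{Semistable} contains \cite[Theorem 1.3]{JL1}, and Theorem~\ref{Stable} contains the existence half of \cite[Theorem 1.2]{JL1}. In the converse half we assume adaptedness, which is absent from the printed statement. \emph{Without it that implication is false}, as Example~\ref{example} shows. Adaptedness is used tacitly in \cite[\S6.2]{JL1}, where the parabolic bundle that Biquard's extension theorem attaches to the metric is identified with $\pF$. We do not treat the Bogomolov--Gieseker inequalities of \cite{JL1}.

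The proof rests on three observations.
\begin{enumerate}
\item Local generators of the filtrations define a metric $K$ whose curvature is bounded \emph{below}. Its whole curvature is then dominated by one K\"ahler form $T$ of finite volume on $U$. This replaces both the resolution and the computation of $\ch_2$.
\item If the Uhlenbeck--Yau perturbation is concentrated on a compact subset of $U$, the maximum principle gives a $C^0$ estimate which is uniform for the metrics $\omega+\eps T$. This replaces the Sobolev and heat kernel estimates.
\item When the solutions $H=Kh$ diverge, a destabilizing projection is obtained as a single limit of $h(t+h)^{-1}$, for suitable constants $t$.
\end{enumerate}

Several ingredients come from earlier work. The perturbed equation and the use of weakly holomorphic subbundles are due to Uhlenbeck and Yau \cite{UY}. For exhaustion by Dirichlet problems see \cite{Si1,Mo2,ZZZ,WZ}; scalar barriers are used on a resolved model in \cite{JL2}. Quotient metrics on ordinary reflexive sheaves are patched in \cite{CGN}, and our patching computation is a version of Demailly's \cite{De2}. Bounding the curvature in $L^2$ through auxiliary K\"ahler metrics and cutoff functions follows \cite{BS,Si1}, and the potential $-\log(-\psi)$ is the standard one of Poincar\'e type. Identity \eqref{logdet} is a form of the Gauss--Codazzi formula. Our use of H\"ormander's estimate in Proposition~\ref{extension} is in the spirit of Popovici \cite{Po}.

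\subsection{Outline of the paper}
\begin{itemize}
\item \S\ref{s2}: We fix notation and state the results that we quote. None of them involves stability or parabolic structures.
\item \S\ref{s3}: We construct $K$ and $T$.
\item \S\ref{s4}: We compute parabolic degrees by curvature integrals and extend subsheaves across $Z$.
\item \S\ref{s5}: We solve the perturbed equation, prove both theorems, and give the counterexample.
\end{itemize}

\section{Preliminaries on parabolic sheaves and metrics}\label{s2}

We write $dd^c=\ii\partial\db$ and $\Delta=\Lambda dd^c$. Functions are integrated against $\omega^n/n!$ unless another volume form is shown. Curvature inequalities are meant in the sense of Griffiths. The sign $\asymp$ means comparability up to positive constants, and psh means plurisubharmonic.

\subsection{Parabolic sheaves}

A \emph{saturated reflexive parabolic sheaf} $\pF$ is a reflexive coherent sheaf $\F$ together with decreasing, left continuous filtrations $(\fF_a)_{a\in[0,1]}$, $i\in I$, by coherent subsheaves. Each filtration has finitely many jumps, $\fF_0=\F$, and $\fF_a=\F(-D_i)$ for $a$ close to $1$. The quotients $\F/\fF_a$ are required to be torsion-free $\cO_{D_i}$-modules. The \emph{weights} along $D_i$ are the numbers $a<1$ with $\fF_a\ne\fF_{>a}$. For $\va\in[0,1]^I$ we put $\F_{\va}=\bigcap_i\fF_{a_i}$.

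A \emph{parabolic subsheaf} $\pS$ is a saturated subsheaf $\Sb\subset\F$ with the filtrations ${}^i\Sb_a=\Sb\cap\fF_a$. It is proper if $0<\rank\Sb<r$. We put
\[
\wt_i(\Sb)=\sum_a a\cdot\rank_{D_i}({}^i\Sb_a/{}^i\Sb_{>a}),\qquad
\ch_1(\pS)=c_1(\Sb)+\sum_i\wt_i(\Sb)[D_i],
\]
and $\deg_\omega\pS=\ch_1(\pS)\cdot[\omega]^{n-1}/(n-1)!$. The slope is $\mu_\omega(\pS)=\deg_\omega\pS/\rank\Sb$. Stability and semistability have their usual meaning, and a polystable sheaf is a direct sum of stable parabolic sheaves of equal slope.

We need the local structure in codimension one only.

\begin{Lemma}\label{frame}
Let $\Sb\subset\F$ be saturated of rank $r'$. Near a general point of $D_i$ we have $D=\{z=0\}$, and there are a frame $e_1,\dots,e_r$ of $\F$ and weights $a_1,\dots,a_r$ such that:
\begin{enumerate}
\item $\fF_a$ is generated by the $e_l$ with $a_l\ge a$ and the $ze_l$ with $a_l<a$;
\item $\Sb$ is generated by $e_1,\dots,e_{r'}$, and $\wt_i(\Sb)=a_1+\dots+a_{r'}$.
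\end{enumerate}
\end{Lemma}
\begin{proof}
Remove the crossings of $D$ and the singular sets of $\F$ and $\F/\Sb$. Remove also the loci where the $\cO_{D_i}$-modules $\F/\fF_a$ and $\F/(\Sb+\fF_a)$ are not locally free. On the rest of $D_i$, the $\fF_a$ define a flag of subbundles of $\F_{|D_i}$ which meets $\Sb_{|D_i}$ in subbundles. Choose a local frame of $\Sb_{|D_i}$ that splits the induced flag, and complete it to a frame that splits the whole flag. Extend it off $D_i$, keeping the first $r'$ vectors in $\Sb$.
\end{proof}

\subsection{Curvature identities}

Let $S$ be a holomorphic subbundle of a Hermitian bundle with metric $G$. Let $\Pi$ be the orthogonal projection onto $S$ and let $Q$ be the quotient. The Gauss--Codazzi formulas give a $(1,1)$-form $P\ge0$ with
\begin{equation}\label{GC}
\tr\Theta_{G_S}=\tr(\Pi\Theta_G)-P,\qquad \tr\Theta_{G_Q}=\tr((1-\Pi)\Theta_G)+P,\qquad \Lambda P=|\db\Pi|^2 .
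\end{equation}

\begin{Lemma}\label{identities}
Let $K$ and $H=K(h\,\cdot,\cdot)$ be two metrics on a holomorphic bundle over a K\"ahler manifold. For a constant $t>0$ put $p=h(t+h)^{-1}$ and $B=(1-p)^{-1/2}(\db p)\,p^{-1/2}$. With norms taken with respect to $K$,
\begin{align}
\Delta\tr h&=\tr\big(h\Lambda(\Theta_K-\Theta_H)\big)+|h^{-1/2}\partial_Kh|^2,\label{trh}\\
\Delta\log\tr h&\ge\tr\big(h\Lambda(\Theta_K-\Theta_H)\big)/\tr h,\label{logtr}\\
\Delta\log\det(1+h/t)&=\tr\big(p\Lambda(\Theta_K-\Theta_H)\big)+|B|^2.\label{logdet}
\end{align}
\end{Lemma}
\begin{proof}
Put $\alpha=h^{-1}\partial_Kh$, so that $\Theta_H=\Theta_K+\ii\,\db\alpha$. For a smooth function $f$ on $]0,\infty[$ and $q=hf'(h)$, we have $\partial\tr f(h)=\tr(q\alpha)$. Hence
\[
dd^c\tr f(h)=\tr\big(q(\Theta_K-\Theta_H)\big)+\ii\tr(\alpha\wedge\db q).
\]
The choice $f(x)=x$ gives \eqref{trh}. Then \eqref{logtr} follows from $|\partial\tr h|^2\le\tr h\cdot|h^{-1/2}\partial_Kh|^2$. For $f(x)=\log(1+x/t)$ we have $q=p$. Since $\partial_Kp=t(t+h)^{-1}(\partial_Kh)(t+h)^{-1}$, we have $\alpha=p^{-1}(\partial_Kp)(1-p)^{-1}$. This gives \eqref{logdet}.
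\end{proof}

\subsection{Quoted results}

\paragraph{(Q1) The Dirichlet problem.} \emph{Let $(E,K_0)$ be a Hermitian holomorphic bundle on a compact Hermitian manifold with nonempty smooth boundary. There is a smooth metric $H=K_0e^s$, with $\tr s=0$ and with $s=0$ on the boundary, such that the trace-free part of $\Lambda\Theta_H$ equals $-s$.}

This variant of Donaldson's theorem \cite{Do2} is \cite[Proposition 3.4]{WZ}. It is obtained as in \cite[Theorem 5.1]{ZZZ}, from the results proved for Hermitian manifolds in \cite[\S\S2--3]{ZZZ}.

\paragraph{(Q2) Interior estimates} \cite[Proposition 1]{BS}. \emph{On a K\"ahler manifold, local bounds for $H$, $H^{-1}$ and $\Lambda\Theta_H$ imply interior $C^{1,\gamma}$ bounds for $H$, for $0<\gamma<1$. They depend only on those bounds and on the local geometry.}

Together with Schauder estimates, this shows that solutions of equation \eqref{E} below subconverge in $C^\infty_{loc}$ whenever $s$ is locally uniformly bounded and the coefficients converge in $C^\infty_{loc}$.

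\paragraph{(Q3) Weakly holomorphic subbundles} \cite{UY,Po}. \emph{Let $\Pi$ be a $W^{1,2}_{loc}$ endomorphism of a Hermitian holomorphic bundle, with $\Pi=\Pi^*=\Pi^2$ and $(1-\Pi)\db\Pi=0$. Then there is a saturated coherent subsheaf $\Sb$ such that, outside an analytic set of codimension at least $2$, $\Sb$ is a subbundle and $\Pi$ is the orthogonal projection onto it.} This statement is local.

\paragraph{(Q4) Pluripotential theory.} Let $Y$ be a nowhere dense analytic subset of a complex manifold.
\begin{enumerate}
\item[(a)] A psh function on the complement of $Y$ extends across $Y$ if it is locally bounded above near $Y$ \cite[I.5.24]{De1}, or if $Y$ has codimension at least $2$ \cite{GR}. A holomorphic function extends if it is locally $L^2$ near $Y$.
\item[(b)] A closed positive current on the complement of $Y$, with locally finite mass near $Y$, extends by zero to a closed positive current (Skoda--El Mir, \cite[III.2.3]{De1}).
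\item[(c)] If $\varphi\not\equiv-\infty$ is psh on a ball, then $\int|g|^2e^{-\varphi}<\infty$ for some holomorphic $g\not\equiv0$ (H\"ormander--Bombieri, \cite[Theorem 4.4.4]{Ho}).
\item[(d)] If a psh function $\varphi$ is locally bounded outside an analytic set of codimension at least $2$, then it is locally integrable against the trace measure of every closed positive $(1,1)$-current \cite[III.4.5]{De1}.
\end{enumerate}
We call a function on $X$ \emph{mild} if it is quasi-psh and is locally bounded near general points of $X$. Statement (d) applies to mild functions.

\section{Construction of the metrics}\label{s3}
\subsection{The parabolic metric}

\begin{Proposition}\label{K}
There is a smooth metric $K$ on $F$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] A metric $G$ on $F$ satisfies \textup{(S1)} if and only if $G\le CK$ for some constant $C$.
\item[\textup{(b)}] $\Theta_K\ge-C\omega\otimes\id$.
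\item[\textup{(c)}] In the frame of Lemma~\ref{frame}, $|\sum f_le_l|^2_K\asymp\sum|f_l|^2|z|^{2a_l}$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $\mathcal A$ be the finite set of those $\va$ for which each $a_i$ is a weight along $D_i$ or equals $1$. Every $\F_{\va}$ equals some $\F_{\va'}$ with $\va'\in\mathcal A$ and $\va'\ge\va$. Cover $X$ by finitely many open sets $V_\gamma$ on which each $D_i$ has an equation $z_i$ and each $\F_{\va}$, $\va\in\mathcal A$, has finitely many generators $v_{\gamma\va l}$. Choose real functions $\rho_\gamma\in C_c^\infty(V_\gamma)$ with no common zero. We define $K$ through its dual: for $\xi\in F^*$,
\[
|\xi|^2_{K^*}=\sum_\gamma\rho_\gamma^2\,|\xi|_\gamma^2,\qquad
|\xi|_\gamma^2=\sum_{\va\in\mathcal A}\sum_l|\xi(v_{\gamma\va l})|^2\prod_i|z_i|^{-2a_i}.
\]

Let $v$ be a section of $\F_{\va}$ near a point $x\in X$, and choose $\gamma$ with $\rho_\gamma(x)\neq0$. Expressing $v$ through the generators on $V_\gamma$, we get
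\begin{equation}\label{gen}
|\xi(v)|\le C\,|\xi|_{K^*}\prod_i|\sigma_i|^{a_i}\quad\text{near }x.
\end{equation}
So $K$ satisfies (S1). Conversely, if $G$ satisfies (S1), then $|\xi|_\gamma\le C|\xi|_{G^*}$ on $\supp\rho_\gamma$ for every $\gamma$. Thus $K^*\le CG^*$, which proves (a). In particular
\begin{equation}\label{overlap}
|\xi|_\gamma\le C|\xi|_{K^*}\quad\text{on }\supp\rho_\gamma .
\end{equation}

For $g$ holomorphic and $\rho$ real, put $\beta=\rho\,\partial g+2g\,\partial\rho$. Then
\[
dd^c(\rho^2|g|^2)=\ii\,\beta\wedge\overline\beta+|g|^2\big(dd^c\rho^2-4\ii\,\partial\rho\wedge\db\rho\big).
\]
If $\xi$ is a local holomorphic section of $F^*$, then $|\xi|^2_\gamma$ is, locally on $U$, a sum of terms $|g|^2$ with $g$ holomorphic. By \eqref{overlap} we obtain $dd^c|\xi|^2_{K^*}\ge-C|\xi|^2_{K^*}\omega$. At a given point we may prescribe the value of $\xi$ and arrange $\nabla\xi=0$. There the left side equals $-\langle\Theta_{K^*}\xi,\xi\rangle$. This proves (b).

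Finally, other choices of local generators give comparable forms $|\xi|_\gamma^2$. The generators of Lemma~\ref{frame} give $|\xi|^2_{K^*}\asymp\sum_l|\xi(e_l)|^2|z|^{-2a_l}$, which is (c).
\end{proof}

For a saturated subsheaf $\Sb$, let $k_\Sb$ be a smooth metric on $\det\Sb$ multiplied by $\prod_i|\sigma_i|^{2\wt_i(\Sb)}$. Off $D$, its curvature is the restriction of a smooth form $\theta_\Sb$ on $X$ in the class $2\pi\ch_1(\pS)$. We write $k=k_\F$ and $\theta=\theta_\F$. By solving a Poisson equation on $X$ we arrange that $\Lambda\theta=r\lambda$. Define functions $\phi$ on $U$ and $\phi_\Sb$ on $U\setminus\Sing(\F/\Sb)$ by
\begin{equation}\label{phi}
\det K=k\,e^{-\phi},\qquad \det K_\Sb=k_\Sb\,e^{\phi_\Sb-\phi}.
\end{equation}

\begin{Lemma}\label{mild}
The functions $\phi$ and $\phi_\Sb$ extend to mild functions on $X$.
\end{Lemma}
\begin{proof}
The function $\phi$ is the case $\Sb=0$. The metric induced on $Q=F/\Sb$ has determinant $(k/k_\Sb)e^{-\phi_\Sb}$. By \eqref{GC} and Proposition~\ref{K}(b),
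\[
dd^c\phi_\Sb=\tr\Theta_{K_Q}-\theta+\theta_\Sb\ge-C\omega .
\]
By Proposition~\ref{K}(c), $\phi_\Sb$ is bounded near general points of $D$. By (Q4a) it extends across those points, and then across the remaining set of codimension at least $2$.
\end{proof}

We rescale $k$ so that $\phi\le0$.

\begin{Corollary}\label{twosided}
A strongly adapted metric $G$ satisfies $C^{-1}e^\phi K\le G\le CK$, and it is adapted.
\end{Corollary}
\begin{proof}
The eigenvalues of $K^{-1}G$ are bounded above, and their product is comparable to $e^\phi$. This gives the bounds, and so $G\asymp K$ near general points of $D$. By Proposition~\ref{K}(c), the growth condition on $\sum f_le_l$ says that each $f_l$ is meromorphic of order at least $a-a_l$ along $D_i$. As $|a-a_l|<1$, this describes $\fF_a$.
\end{proof}

\subsection{The auxiliary K\"ahler metric}

\begin{Proposition}\label{T}
Let $Y\supset Z$ be a nowhere dense analytic subset of $X$. There are a constant $A$ and a quasi-psh function $\Psi\le\phi$ on $X$, smooth off $Y$, such that $T=A\omega+dd^c\Psi$ has the following properties on $X\setminus Y$.
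\begin{enumerate}
\item[\textup{(a)}] $T\ge\omega$ and $\int_{X\setminus Y}T^n<\infty$.
\item[\textup{(b)}] $|\Theta_K|_{K,T}$ and $|dd^c\phi|_T$ are bounded.
\item[\textup{(c)}] There are functions $0\le\chi_j\le1$ in $C_c^\infty(X\setminus Y)$, increasing with $j$ and eventually equal to $1$ on each compact subset, with $|d\chi_j|_T+|dd^c\chi_j|_T\le C$.
\end{enumerate}
In particular $\Theta_K\in L^1(K,\omega)$.
\end{Proposition}
\begin{proof}
Patch local generators $f_{\gamma l}$ of the ideal of $Y$ to get $f=\sum\rho_\gamma^2|f_{\gamma l}|^2$, scaled so that $\log f\le-1$. The proof of Proposition~\ref{K}(b), in rank one, shows that $\log f$ is quasi-psh. Put
\[
\psi=\log f+\phi,\qquad\Psi=\psi-\log(-\psi).
\]
Both are quasi-psh and tend to $-\infty$ along $Y$. We have
\[
dd^c\Psi=(1+|\psi|^{-1})\,dd^c\psi+\psi^{-2}\ii\,\partial\psi\wedge\db\psi .
\]
Choose $C$ so that $P_1=C\omega+dd^c\log f$ and $P_2=C\omega+dd^c\phi$ are nonnegative, and take $A=4C+1$. Then
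\[
T\ge\omega+P_1+P_2+\psi^{-2}\ii\,\partial\psi\wedge\db\psi .
\]
So $dd^c\phi$, $dd^c\psi$ and $d\psi/\psi$ are bounded with respect to $T$. For large $C'$, the form $\Theta_K+C'\omega\otimes\id$ is nonnegative, and its trace $\theta+dd^c\phi+rC'\omega$ is bounded by a multiple of $T$. By polarization all its coefficients are bounded with respect to $K$ and $T$. This proves (b). For (c), take $\chi_j=\chi(-\psi/j)$, where $\chi$ is smooth and decreasing, equal to $1$ on $]-\infty,1]$ and to $0$ on $[2,\infty[$.

Let $M_j$ be a smooth convex increasing function which is constant near $-\infty$ and is the identity on $[-j,\infty[$. The form $A\omega+dd^cM_j(\Psi)$ is smooth and nonnegative on $X$, and it equals $T$ on $\{\Psi>-j\}$. Stokes' theorem gives $\int_{\{\Psi>-j\}}T^n\le A^n\int_X\omega^n$, which proves (a). Lastly $|\Theta_K|_{K,\omega}\le C\Lambda T$ and $(\Lambda T)\,\omega^n\le nT^n$.
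\end{proof}

We write $N_j=\supp d\chi_j$. These sets leave every compact subset of $X\setminus Y$.

\begin{Lemma}\label{stokes}
Let $Y$ be as above, and let $g$ be a smooth real function on $X\setminus Y$ with $|g|\le C+|\varphi|$ for a mild function $\varphi$. Suppose that $\Delta g$ is bounded below by an integrable function. Then $\Delta g$ is integrable, it is the distributional Laplacian of $g$ on $X$, and $\int\Delta g=0$. If the form $dd^cg$ is integrable, then its extension by zero is an exact current.
\end{Lemma}
\begin{proof}
By (Q4d), $|g|\Lambda T$ is integrable. The derivatives of $\chi_j$ satisfy $|d\chi_j|_\omega+|dd^c\chi_j|_\omega\le C\Lambda T$. So for every smooth $(n-1,n-1)$-form $\zeta$ on $X$,
\[
\int\chi_j\,dd^cg\wedge\zeta=\int g\,dd^c(\chi_j\zeta)
=\int\chi_jg\,dd^c\zeta+O\Big(\int_{N_j}|g|\Lambda T\Big)\longrightarrow\int g\,dd^c\zeta .
\]
For $\zeta=\omega^{n-1}$, monotone convergence shows that $\Delta g$ is integrable with integral $0$. The other claims follow by dominated convergence.
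\end{proof}

\section{Parabolic degree and analytic degree}\label{s4}

\begin{Proposition}\label{degree}
Let $G$ be either $K$ or a strongly adapted metric with $\Theta_G\in L^1(G,\omega)$. For every nonzero saturated $\Sb\subset\F$, the form $\frac1{2\pi}\tr\Theta_{G_\Sb}$ is integrable and represents $\ch_1(\pS)$. In particular, if $\Pi$ is the $G$-orthogonal projection onto $\Sb$, then
\begin{equation}\label{CW}
2\pi\deg_\omega\pS=\int\Big(\tr(\Pi\Lambda\Theta_G)-|\db\Pi|^2\Big).
\end{equation}
\end{Proposition}
\begin{proof}
Put $Y=Z\cup\Sing(\F/\Sb)$ and $g=\log(\det G_\Sb/k_\Sb)$. By Corollary~\ref{twosided} and \eqref{phi}, $|g|\le C(1+|\phi|+|\phi_\Sb|)$. By \eqref{GC},
\[
dd^cg=\theta_\Sb-\tr\Theta_{G_\Sb}=\theta_\Sb-\tr(\Pi\Theta_G)+P,\qquad P\ge0 .
\]
Lemma~\ref{stokes} applies and shows that $\Lambda P$ is integrable. Hence $P$ and $dd^cg$ are integrable. By the same lemma, $\theta_\Sb-\tr\Theta_{G_\Sb}$ is exact on $X$.
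\end{proof}

The next proposition plays the role of \cite[Proposition 5.9]{Li}. The lower curvature bound lets us treat $D$ and $\Sing\F$ together.

\begin{Proposition}\label{extension}
Let $\Pi$ be as in \textup{(Q3)} on the bundle $(F,K)$, with $\int_U|\db\Pi|^2<\infty$. Then $\Pi$ is almost everywhere the orthogonal projection onto a saturated coherent subsheaf of $\F$.
\end{Proposition}
\begin{proof}
By (Q3), $\Pi$ defines a saturated subsheaf $\Sb$ of $F$. It is a subbundle on $U'=U\setminus Y_0$, where $Y_0$ is analytic in $U$. Let $Q$ be the quotient bundle on $U'$, of rank $q$; we may assume $q>0$. Below, each extension from $U'$ is made first across $Y_0$ and then across $Z$.

By \eqref{GC}, the closed form $\Gamma=\tr\Theta_{K_Q}+C\omega$ is nonnegative for large $C$, and it has finite mass. By (Q4b) it extends to a closed positive current on $X$. Let $V\subset X$ be a small coordinate ball. On a neighborhood of $\overline V$, write $\Gamma=dd^c\varphi$ with $\varphi$ psh, and choose generators $v_1,\dots,v_N$ of $\F$.

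For a subset $J\subset\{1,\dots,N\}$ with $q$ elements, let $v_J$ be the image of $\bigwedge_{l\in J}v_l$ in $\det Q$. Put
\[
\varphi_J=\varphi+\log|v_J|^2_{K_Q}.
\]
On $V\cap U'$ this function is psh or identically $-\infty$, by the Poincar\'e--Lelong formula. It is bounded above, because the $|v_l|_K$ are bounded. So it extends to $V$. Fix $J_0$ with $v_{J_0}\not\equiv0$. By (Q4c), there is a holomorphic function $g\not\equiv0$ on $V$ with $\int_V|g|^2e^{-\varphi_{J_0}}<\infty$. Then
\[
|g\,v_J/v_{J_0}|^2=|g|^2e^{\varphi_J-\varphi_{J_0}}
\]
is integrable on $V$. By (Q4a), every $g\,v_J/v_{J_0}$ extends holomorphically to $V$.

Where $v_{J_0}\ne0$, the images of the $v_l$ with $l\in J_0$ trivialize $Q$. By Cramer's rule, the coordinates of the image of any $v_l$ in this frame are $0$ or of the form $\pm v_J/v_{J_0}$. Therefore $g$ times the quotient map extends to a morphism $\F_{|V}\to\cO_V^q$. Its kernel is saturated and agrees with $\Sb$ on a dense open set. Two saturated subsheaves which agree on a dense open set are equal. Hence these kernels glue, and they extend $\Sb$.
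\end{proof}

\section{The Kobayashi--Hitchin correspondence}\label{s5}
\subsection{The perturbed equation}

Take $\Psi$, $T$ and $\chi_j$ from Proposition~\ref{T} with $Y=Z$. For $0\le\eps\le1$ put $\omega_\eps=\omega+\eps T$, with operators $\Lambda_\eps$ and $\Delta_\eps$. Put $K_0=e^{\phi/r}K$, so that $\det K_0=k$. We consider metrics $H=K_0e^s$ with $s$ self-adjoint and trace-free, and we write
\[
h=K^{-1}H=e^{\phi/r}e^s,\qquad u=\log\frac{\tr e^s}{r},\qquad w=\log\frac{\tr h}{r}=u+\frac\phi r .
\]
Since $\tr s=0$, we have $u\ge0$ and $|s|\le C(1+u)$. Convexity of $t\mapsto\log(\tr e^{ts}/r)$ gives $\tr(se^s)/\tr e^s\ge u$.

For a function $\nu\ge0$, consider the equation
\begin{equation}\label{E}
\Lambda_\eps\Theta_H=\tfrac1r(\Lambda_\eps\theta)\,\id-\nu s .
\end{equation}
Its trace part holds automatically, because $\det H=k$. By \eqref{logtr}, Proposition~\ref{K}(b) and $\omega_\eps\ge\omega$, every solution satisfies
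\begin{equation}\label{sub}
\Delta_\eps w\ge\nu u-C_0,
\end{equation}
where $C_0\ge0$ is independent of $\eps$ and $\nu$. Fix a function $\eta\ge0$ in $C_c^\infty(U)$ whose mean value on $(X,\omega)$ is $C_0+2$.

\begin{Proposition}\label{perturbed}
For every $\tau\in{}]0,1]$ there is a smooth metric $H_\tau=K_0e^{s_\tau}$ on $F$, with $\tr s_\tau=0$, such that
\[
\Lambda\Theta_{H_\tau}=\lambda\,\id-\tau\eta s_\tau,\qquad w_\tau\le C/\tau,\qquad\|\Theta_{H_\tau}\|_{L^2(H_\tau,\omega)}\le C .
\]
The constant $C$ is independent of $\tau$.
\end{Proposition}
\begin{proof}
Let $\eps>0$ be small, let $0<\kappa\le\eps$, and put $\nu=\tau\eta+\kappa$. Let $\Omega\Subset U$ be a smoothly bounded open set. Apply (Q1) to the Hermitian metric $\nu\omega_\eps$. This gives a solution of \eqref{E} on $\overline\Omega$ with $s=0$ on $\partial\Omega$. Below, $C$ is independent of $\Omega$, $\eps$, $\kappa$ and $\tau$.

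\emph{Step 1: the $C^0$ estimate.} Solve $\Delta b=C_0+2-\eta$ on the compact manifold $X$, and choose $C_1>0$ with $dd^cb\le C_1\omega$. In an $\omega$-unitary frame in which $T$ is diagonal with eigenvalues $t_l$,
\[
\Delta b-\Delta_\eps b=\sum_lb_{l\bar l}\,\frac{\eps t_l}{1+\eps t_l}\le C_1\eps\Lambda_\eps T\le C_1\eps(\Delta_\eps\Psi+nA).
\]
Assume that $C_1nA\eps\le1$. Then \eqref{sub} gives
\[
\Delta_\eps(w+b+C_1\eps\Psi)\ge\tau\eta u+1-\eta .
\]
Consider a maximum point of $w+b+C_1\eps\Psi$ on $\overline\Omega$. If it is interior, then $\tau\eta u\le\eta-1$ there, so $\eta>0$ and $u\le1/\tau$. If it lies on the boundary, then $u=0$. As $\Psi\le\phi\le0$, the maximum is at most $1/\tau+\sup b$ in both cases. Thus
\begin{equation}\label{C0}
w\le C/\tau+C\eps|\Psi|,\qquad u\le C/\tau+C|\Psi| .
\end{equation}
Also $|\Delta_\eps\phi|\le C/\eps$, because $\omega_\eps\ge\eps T$. So $\Delta_\eps u\ge\kappa u-C/\eps$, and the maximum principle gives
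\begin{equation}\label{bounded}
\kappa u\le C/\eps .
\end{equation}
Let $\Omega$ exhaust $U$. By (Q2) we obtain a solution $H$ of \eqref{E} on $U$ which satisfies \eqref{C0} and \eqref{bounded}.

\emph{Step 2: the choice of $\kappa$.} The function $\Psi$ is bounded on $\supp\eta$, so $\tau\eta|s|\le C$. Hence
\[
|\Lambda_\eps\Theta_H|\le C+C\min\big\{1/\eps,\ \kappa(1/\tau+|\Psi|)\big\}.
\]
We have $\omega_\eps\le2T$, and $T$ has finite volume. By dominated convergence we can choose $\kappa=\kappa(\eps,\tau)\le\eps$ so small that
\begin{equation}\label{meanL2}
\int_U|\Lambda_\eps\Theta_H|^2\,\omega_\eps^n\le C .
\end{equation}

\emph{Step 3: the curvature estimate.} In this step norms refer to $H$ and $\omega_\eps$, and $C'$ may depend on $\eps$, $\kappa$ and $\tau$. We have $\omega_\eps\asymp T$, and $H\asymp K_0$ by \eqref{bounded}. Both $\Theta_{K_0}$ and $\Lambda_\eps\Theta_H$ are bounded. Put $\alpha=e^{-s}\partial_{K_0}e^s$. Identity \eqref{trh} for the pair $K_0,H$ gives
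\[
\Delta_\eps\tr e^s\ge|\alpha|^2/C'-C' .
\]
Multiply by $\chi_j$ and move the Laplacian onto $\chi_j$. Since $\tr e^s$ and $\Delta_\eps\chi_j$ are bounded, we find $\alpha\in L^2(\omega_\eps)$.

For $n\ge2$ we use the standard pointwise identities
\begin{align*}
\big(|\Theta_H|^2-|\Lambda_\eps\Theta_H|^2\big)\,\omega_\eps^n&=-n(n-1)\tr(\Theta_H\wedge\Theta_H)\wedge\omega_\eps^{n-2},\\
\tr(\Theta_H\wedge\Theta_H)&=\tr(\Theta_{K_0}\wedge\Theta_{K_0})+\ii\,\db\tr\big(\alpha\wedge(\Theta_H+\Theta_{K_0})\big).
\end{align*}
The second follows from $\Theta_H-\Theta_{K_0}=\ii\,\db\alpha$ and the Bianchi identity. By Proposition~\ref{T}(b) and $\omega_\eps\le2T$,
\[
|\tr(\Theta_{K_0}\wedge\Theta_{K_0})\wedge\omega_\eps^{n-2}|\le CT^n ,
\]
uniformly in $\eps$. Multiply the first identity by $\chi_j^2$, integrate by parts, and use \eqref{meanL2}:
\begin{align*}
\int\chi_j^2|\Theta_H|^2\omega_\eps^n
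&\le C+C'\int_{N_j}\chi_j|\alpha|\,(|\Theta_H|+1)\,\omega_\eps^n\\
&\le C+\frac12\int\chi_j^2|\Theta_H|^2\omega_\eps^n+C'\int_{N_j}(|\alpha|^2+1)\,\omega_\eps^n .
\end{align*}
The last integral tends to $0$ as $j\to\infty$. Hence $\int_U|\Theta_H|^2\omega_\eps^n\le C$. For $n=1$ this is just \eqref{meanL2}.

\emph{Step 4: the limit.} Let $\eps\to0$, so that $\kappa\to0$. By \eqref{C0} and (Q2), a subsequence of the solutions converges in $C^\infty_{loc}(U)$. The limit solves \eqref{E} with $\eps=0$ and $\nu=\tau\eta$. The two bounds follow from \eqref{C0} and Fatou's lemma.
\end{proof}

Each $H_\tau$ is admissible. It is strongly adapted, since $\det H_\tau=k$ and $H_\tau\le re^{C/\tau}K$. By Proposition~\ref{degree} it is compatible with $\pF$, with equality in (C2).

\subsection{The correspondence}
\paragraph{From stability to metrics.} Put $m_\tau=\sup_Uw_\tau$. The following proposition handles the stable and semistable cases together.

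\begin{Proposition}\label{destab}
Suppose that $m_{\tau_j}\to\infty$ along a sequence $\tau_j\to0$. Then there is a proper parabolic subsheaf $\pS$ with
\[
2\pi\rank\Sb\cdot\big(\mu_\omega(\pS)-\mu_\omega(\pF)\big)\ge\frac1r\Big(\int\eta\Big)\liminf_j\tau_jm_{\tau_j} .
\]
\end{Proposition}
\begin{proof}
We write $j$ for the index $\tau_j$ and pass to subsequences freely. Norms refer to $K$ and $\omega$.

We have $\phi/r\le w_j\le m_j$. By \eqref{sub} and Lemma~\ref{stokes}, $\Delta w_j\ge-C_0$ holds on $X$ in the sense of distributions. Green's formula on $(X,\omega)$ then gives $\int(m_j-w_j)\le C$. So we may assume that $w_j/m_j\to1$ almost everywhere.

\emph{Step 1: approximate projections.} For $p=h_j(t+h_j)^{-1}$ we have, at every point,
\[
\int_0^\infty\tr\big(p(1-p)\big)\,\frac{dt}t=\int_0^\infty\tr\big(h_j(t+h_j)^{-2}\big)\,dt=r .
\]
By Fubini's theorem there is a constant $t_j\in[e^{m_j/3},e^{2m_j/3}]$ such that $p_j=h_j(t_j+h_j)^{-1}$ satisfies
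\begin{equation}\label{almost}
\int\tr\big(p_j(1-p_j)\big)\le C/m_j .
\end{equation}

The smallest eigenvalue of $h_j$ is at most $1$, because $\det h_j=e^\phi\le1$. The largest is at least $e^{w_j}$. So almost everywhere the smallest eigenvalue of $p_j$ tends to $0$ and the largest tends to $1$.

Let $x_a$ and $y_a$ be the eigenvalues of $p_j$ and $s_j$ in a common eigenbasis. They are ordered in the same way, $\sum y_a=0$, and $\max y_a-\min y_a\ge w_j$. Therefore
\begin{equation}\label{cheb}
\tr(p_js_j)=\frac1r\sum_{a<b}(x_a-x_b)(y_a-y_b)\ge0,\qquad\liminf_j\frac{\tr(p_js_j)}{m_j}\ge\frac1r\quad\text{a.e.}
\end{equation}

\emph{Step 2: the integral identity.} The function $\log\det(1+h_j/t_j)$ is bounded on $U$. By \eqref{logdet} its Laplacian is
\[
\tr\big(p_j(\Lambda\Theta_K-\lambda)\big)+\tau_j\eta\tr(p_js_j)+|B_j|^2 .
\]
The first term is integrable and the other two are nonnegative. Lemma~\ref{stokes} gives
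\begin{equation}\label{energy}
\int|B_j|^2+\tau_j\int\eta\tr(p_js_j)=-\int\tr\big(p_j(\Lambda\Theta_K-\lambda)\big).
\end{equation}
The right side is bounded, since $0\le p_j\le1$ and $\Theta_K\in L^1$.

\emph{Step 3: the limit.} From $\db p_j=(1-p_j)^{1/2}B_j\,p_j^{1/2}$ we get
\[
|\db p_j|\le|B_j|,\qquad|p_j\db p_j|^2\le\tr\big(p_j(1-p_j)\big)\,|B_j|^2 .
\]
As $p_j$ is self-adjoint, the first inequality bounds it in $W^{1,2}_{loc}$. We may assume that $p_j\to1-\Pi$ weakly in $W^{1,2}_{loc}$, strongly in $L^2_{loc}$ and almost everywhere. By Step 1, $\Pi$ is almost everywhere an orthogonal projection different from $0$ and $1$. The second inequality, \eqref{almost} and the Cauchy--Schwarz inequality show that $p_j\db p_j\to0$ in $L^1$. Hence $(1-\Pi)\db\Pi=0$.

Now let $j\to\infty$ in \eqref{energy}. On the left we use lower semicontinuity, \eqref{cheb} and Fatou's lemma. On the right we use dominated convergence and the identity $\int\tr(\Lambda\Theta_K-\lambda)=0$, which is \eqref{CW} for $\Sb=\F$. The result is
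\[
\int|\db\Pi|^2+\frac1r\Big(\int\eta\Big)\liminf_j\tau_jm_j\le\int\tr\big(\Pi(\Lambda\Theta_K-\lambda)\big).
\]
By Proposition~\ref{extension}, $\Pi$ is the projection onto a proper saturated subsheaf $\Sb\subset\F$. Formula \eqref{CW} with $G=K$ finishes the proof.
\end{proof}

\begin{proof}[Proof of existence in Theorems~\ref{Stable} and~\ref{Semistable}]
Suppose that $\pF$ is stable. By Proposition~\ref{destab}, $m_\tau$ stays bounded above as $\tau\to0$. So $s_\tau$ is locally uniformly bounded. By (Q2), a subsequence of $H_\tau$ converges in $C^\infty_{loc}(U)$ to a metric $H$ with
\[
\Lambda\Theta_H=\lambda\,\id,\qquad\det H=k,\qquad H\le CK .
\]
Thus $H$ is strongly adapted, and it is admissible by Fatou's lemma. If $\pF$ is polystable, take the direct sum of these metrics on its stable summands. It is again H-E, admissible and strongly adapted. By Corollary~\ref{twosided} and Proposition~\ref{degree}, it is adapted and compatible, with equality in (C2).

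Suppose that $\pF$ is semistable. By Proposition~\ref{destab}, $\limsup_{\tau\to0}\tau m_\tau\le0$. Since $\phi$ is bounded on $\supp\eta$,
\[
|\Lambda\Theta_{H_\tau}-\lambda\,\id|_{H_\tau}=\tau\eta|s_\tau|\le C\tau\big(1+\max\{m_\tau,0\}\big)\longrightarrow0 .
\]
The other properties of $H_\tau$ were noted after Proposition~\ref{perturbed}.
\end{proof}

\paragraph{From metrics to stability.} The following argument is unchanged if the metrics are defined only outside a further analytic set of codimension at least $2$.

\begin{proof}[Proof of the converse in Theorems~\ref{Stable} and~\ref{Semistable}]
Let $H$ be compatible, with $|\Lambda\Theta_H-\lambda\,\id|_H\le\delta$. Let $\pS$ be a proper parabolic subsheaf, with $H$-orthogonal projection $\Pi$. By (C2) and \eqref{GC},
\[
2\pi\rank\Sb\cdot\big(\mu_\omega(\pS)-\mu_\omega(\pF)\big)\le\delta\rank\Sb\cdot\Vol(X,\omega)-\int|\db\Pi|_H^2 .
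\]
For an approximate H-E family we let $\delta\to0$ and obtain semistability.

Now let $H$ be H-E and adapted, so that $\delta=0$, and suppose that $\mu_\omega(\pS)=\mu_\omega(\pF)$. Then $\db\Pi=0$. Since $|\Pi v|_H\le|v|_H$, adaptedness shows that $\Pi$ extends across general points of each $D_i$ and preserves every $\fF_a$ there. As $\F$ is reflexive, $\Pi$ extends to an idempotent endomorphism of $\F$ with image $\Sb$. It preserves $\fF_a$ everywhere, because $\F/\fF_a$ is torsion-free on $D_i$.

Thus $\pF$ is semistable, and every parabolic subsheaf of the same slope is a parabolic direct summand. Both properties pass to direct summands, by restricting the idempotents. Induction on the rank shows that $\pF$ is polystable.
\end{proof}

\subsection{Adaptedness cannot be omitted}

On a manifold with few subsheaves, (C1) and (C2) do not determine the parabolic structure.

\begin{Example}\label{example}
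Let $X_0$ be a two-dimensional complex torus containing no curves, and let $M$ be a nontrivial line bundle in $\operatorname{Pic}^0(X_0)$. Let $\beta:X\to X_0$ be the blow-up of two points, with exceptional curves $E_1$ and $E_2$. Take a K\"ahler form $\omega$ in the class $\beta^*[\omega_0]-\delta(2[E_1]+[E_2])$, where $\omega_0$ is K\"ahler on $X_0$ and $\delta>0$ is small. Then $E_1$ has degree $2\delta$ and $E_2$ has degree $\delta$. Put
\[
D=E_1,\qquad L=\beta^*M\otimes\cO(E_2),\qquad\F=\cO\oplus L .
\]
Trivialize $L_{|D}$. Give weight $\frac12$ to the diagonal line in $\F_{|D}=\cO_D\oplus\cO_D$, and weight $0$ to the quotient. This defines a parabolic bundle with $\ch_1(\pF)=\frac12[E_1]+[E_2]$ and slope $\delta$.

A nonzero meromorphic section of $L$ would give one of $M$. Since $X_0$ has no curves, that section would trivialize $M$. So there is none, and the two summands $\cO$ and $L$ are the only saturated subsheaves of rank one. Both inherit weight $0$, so their parabolic degrees are $0$ and $\delta$. Hence $\pF$ is not stable, and it is not a sum of two parabolic line bundles of slope $\delta$. It is therefore \emph{not polystable}.

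On $\cO_{|X\setminus D}$, take the metric $H_1=|\sigma_1|e^f$, with $f$ smooth on $X$ and chosen so that $\frac1{2\pi}\Theta_{H_1}$ is the harmonic form in the class $\frac12[E_1]$. On $L$, take a smooth metric $H_2$ with harmonic curvature. Both classes have degree $\delta$. So $H=H_1\oplus H_2$ is H-E and has bounded curvature, and (C1) holds. Condition (C2) is an equality for $L$. It holds for $\cO$ as well, because the two sides differ by the class of the positive current $\frac12[E_1]$.

Thus $H$ is an admissible H-E metric compatible with a parabolic bundle that is not polystable. It is not adapted: its growth gives weight $\frac12$ to the summand $\cO$ instead of the diagonal.
\end{Example}

\end{document}
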